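\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cEnd}{\mathcal{E}nd}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
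\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spl}{Spl}

\title[Embedding normal surfaces in manifolds]{Embedding normal compact K\"ahler surfaces in complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every normal compact complex surface which is bimeromorphic to a K\"ahler surface is a closed subspace of a complex manifold. This settles the embedding problem for normal compact K\"ahler spaces in dimension two, the only dimension not covered by the known counterexamples. For non-algebraic elliptic surfaces, the ambient manifold is built from a moduli space of Higgs bundles on a curve.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}

Every complex space is locally a closed subspace of a complex manifold. We call a compact complex space $X$ \emph{embeddable} if this holds globally, that is, if there is a closed embedding $X\hookrightarrow M$ into a Hausdorff complex manifold $M$, which need not be compact. The embedding problem asks which spaces have this property.

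Projective varieties, and hence all compact curves, are embeddable. In dimension at least three there are normal compact K\"ahler spaces which are not: if $T$ is a very general complex torus, then every holomorphic map from $T/\{\pm1\}$ to a manifold is constant. This example is recorded in \cite[Section 2.8]{MHS}, where it is credited to earlier work. It reflects the scarcity of vector bundles on $T$, discovered by Voisin \cite{Voi} and studied further by Verbitsky \cite{Ver}.

To our knowledge, the problem has remained open for surfaces. The above obstruction disappears, since every coherent sheaf on a smooth compact surface is a quotient of a vector bundle \cite{Schu}. On the other hand, there is no evident candidate for $M$. A normal proper algebraic surface can have trivial Picard group \cite{Schr}, in which case it lies in no smooth algebraic variety. The total space of a smoothing can only be smooth if $X$ is a local complete intersection. In this paper we construct $M$ with no condition on the singularities beyond normality.

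\subsection{Construction}

We distinguish cases according to the algebraic dimension $a(X)$. For $a(X)=2$ and $a(X)=0$, short arguments reduce the problem to known results on the resolution property and on deformations of singular K3 surfaces.

The main case is $a(X)=1$. Here $X$ is elliptic, and it arises from a projective elliptic surface $\pi\colon Y\to C$ by cutting out a neighbourhood of a smooth fibre and gluing it back by the flow of a vertical vector field $v$. We want to perform the same operation on a manifold containing $Y$. A projective space will not do, because the flow moves the hyperplane class of a fibre.

Instead, we construct a curve $\Gamma$, a family $(\cV_y)_{y\in Y}$ of simple vector bundles on $\Gamma$ with injective Kodaira--Spencer maps, and meromorphic endomorphisms $\theta_y$ of $\cV_y$. Together they define an unramified map
\[
\iota\colon Y\longrightarrow N,\qquad y\longmapsto\bigl(\cV_y,\pi(y),\theta_y\bigr)
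\]
to a smooth moduli space of Higgs bundles. The point is that $\theta$ can be chosen so that $v$ becomes a Lax vector field, which is defined on all Higgs bundles. The flow of $v$ then extends to the ambient space.

\subsection{Main results}

Recall that a compact complex variety belongs to Fujiki's class $\cC$ if it is bimeromorphic to a compact K\"ahler manifold.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro1}
Every normal compact complex surface in class $\cC$ is embeddable. In particular, this holds for all normal compact K\"ahler surfaces and all normal Moishezon surfaces.
\end{theorem}

Consequently, the smallest dimension of a non-embeddable normal compact K\"ahler space is exactly three; see Corollary \ref{cor:three}. The main new ingredient is the following extension theorem for vector fields.

\begin{theorem}[Theorem \ref{thm:field}]\label{thm:intro2}
Let $\pi\colon Y\to C$ be a morphism from an integral projective surface to a smooth projective curve, whose general fibre is a smooth connected curve of genus one. Then $Y$ embeds in a complex manifold $M$ such that $\pi$ extends to $M$ and, outside finitely many fibres, a nowhere vanishing vertical vector field on $Y$ extends to a neighbourhood in $M$.
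\end{theorem}

The tools in its proof are classical. The flows are of the kind introduced by Hitchin \cite{Hit}, with poles as in \cite{Mar}. The connections which identify $v$ with one of them come from the Szeg\H{o} kernel; see \cite{BB}. The regluing of elliptic surfaces goes back to Kodaira \cite{Kod}.

We do not claim that the manifold in Theorem \ref{thm:intro1} can be chosen compact or K\"ahler. The embedding problem for non-normal surfaces, and for surfaces outside class $\cC$, is not settled here.

\subsection{Structure of the paper}

In Section \ref{sect:thick} we express embeddability in terms of sheaves and treat Moishezon surfaces. Section \ref{sect:zero} deals with algebraic dimension zero. We prove Theorem \ref{thm:intro2} in Section \ref{sect:Higgs} and use it in Section \ref{sect:one} to complete the proof of Theorem \ref{thm:intro1}.

\section{Thickenings}\label{sect:thick}

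Only the germ of the ambient manifold along $X$ matters. In this section we record this germ as a sheaf on $X$ and give two ways of producing embeddings.

\subsection{Gluing germs of manifolds}

\begin{definition}
A \emph{thickening} of a complex space $X$ is a sheaf of $\CC$-algebras $\cA$ on $X$, together with a surjection $\cA\to\cO_X$, which is locally isomorphic to $i^{-1}\cO_M\to\cO_U$ for closed embeddings $i\colon U\hookrightarrow M$ of open subsets $U\subset X$ into complex manifolds.
\end{definition}

A holomorphic map is \emph{unramified} if it is injective on all Zariski tangent spaces, or equivalently, if it is an embedding locally on the source. If $f\colon X\to N$ is unramified and $N$ is a possibly non-Hausdorff complex manifold, then $f^{-1}\cO_N$ is a thickening of $X$.

The next lemma is a version of the gluing argument of Whitney and Bruhat \cite{WB}.

\begin{lemma}\label{lem:glue}
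Let $\cA$ be a thickening of a compact complex space $X$. Then there is a closed embedding $i\colon X\hookrightarrow M$ into a Hausdorff complex manifold with $\cA\cong i^{-1}\cO_M$.
\end{lemma}

\begin{proof}
Call a compact set $K\subset X$ good if some open neighbourhood of $K$ has a closed embedding into a Hausdorff manifold which induces $\cA$. Since $X$ is a finite union of good sets, it suffices to show that the union of two good sets $K_1,K_2$ is good. Let $K_j\subset U_j\subset M_j$ be corresponding embeddings.

A homomorphism of analytic local algebras is determined by the images of the coordinates. Hence the isomorphism between the restrictions of $\cO_{M_1}$ and $\cO_{M_2}$ to $U_1\cap U_2$ is induced, near each point, by a unique germ of a biholomorphism. By compactness, these germs come from a biholomorphism $\varphi$ between neighbourhoods of $K_1\cap K_2$ in $M_1$ and $M_2$. After shrinking, $\varphi$ identifies the part of $U_1$ in its source with the part of $U_2$ in its target, by the identity of $X$.

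Let $\Omega$ be an open neighbourhood of $K_1\cap K_2$ which is relatively compact in the source of $\varphi$. The compact set
\[
B=\{(m,\varphi(m))\mid m\in\partial\Omega\}\subset M_1\times M_2
\]
does not meet $K_1\times K_2$, because $m\in K_1$ and $\varphi(m)\in K_2$ imply $m\in K_1\cap K_2$. Choose open neighbourhoods $M_j'\subset M_j$ of $K_j$ such that $M_1'\times M_2'$ misses $B$, and such that the intersection in $X$ of the sets $U_j'=U_j\cap M_j'$ lies in $\Omega$.

The graph of $\varphi|_\Omega$ meets $M_1'\times M_2'$ in a closed set. Therefore gluing $M_1'$ and $M_2'$ along it gives a Hausdorff manifold. This manifold contains $U_1'\cup U_2'$ as a closed subspace and induces $\cA$.
\end{proof}

\subsection{Blow-ups}

The ideal in the following lemma is not required to be a quotient of a vector bundle.

\begin{lemma}\label{lem:blowup}
Let $X_0$ be an embeddable compact complex variety of positive dimension, and let $\cI\subset\cO_{X_0}$ be a coherent ideal with finite zero set. Then $\Bl_\cI X_0$ is embeddable.
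\end{lemma}

\begin{proof}
Let $X_0\subset M$ be an embedding. Around the zeros $p$ of $\cI$, choose balls $B_p\subset M$ with disjoint compact closures, and holomorphic maps $f_p$ from a neighbourhood of $\overline{B_p}$ to $\CC^k$ whose components restrict to generators of $\cI$. We can use the same $k$ for all $p$.

Let $Z\subset M\times\CC^k$ be the union of the graphs of the maps $f_p|_{B_p}$. The compact set $\overline Z\setminus Z$ is disjoint from $X_0\times\{0\}$. Its complement $W$ is therefore a manifold containing $X_0\times\{0\}$, and $Z$ is a closed submanifold of $W$. The ideal of $Z$ generates $\cI$ on $X_0\times\{0\}$. Hence the strict transform of $X_0\times\{0\}$ in the manifold $\Bl_ZW$ is $\Bl_\cI X_0$.
\end{proof}

\subsection{Moishezon surfaces}

An algebraic space has the \emph{resolution property} if each coherent sheaf on it is a quotient of a vector bundle. We use the following three results.
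\begin{itemize}
\item A compact Moishezon space is the analytification of a proper algebraic space over $\CC$ \cite{Art}.
\item A normal separated algebraic space of finite type over $\CC$ and of dimension two has the resolution property \cite{Mat}.
\item A normal algebraic space of finite type over $\CC$ with the resolution property is the base of a principal $\GL_n$-bundle whose total space is a quasi-affine scheme \cite[Theorem 1.1]{Tot}.
\end{itemize}

\begin{proposition}\label{prop:two}
Every normal compact Moishezon surface $X$ is embeddable.
\end{proposition}

\begin{proof}
By the above, there is a principal bundle $q\colon P\to X$ for $G=\GL_n$ with $P$ quasi-affine of finite type. Finitely many regular functions define a locally closed embedding of $P$ into an affine space, and they lie in a finite-dimensional $G$-invariant space of functions. So $P$ embeds equivariantly into a representation $V$ of $G$. In the analytic topology, let $\cO_V|_P$ be the sheaf-theoretic restriction, and put
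\[
\cA=\bigl(q_*(\cO_V|_P)\bigr)^G .
\]
We check that $\cA$ is a thickening.

Let $\sigma\colon U\to P$ be a holomorphic section near $x\in X$. The Zariski tangent space of $P$ at $\sigma(x)$ is the direct sum of $d\sigma(T_xX)$ and the tangent space of the free orbit $G\sigma(x)$. Hence, after shrinking $U$, there is a locally closed submanifold $\Sigma\subset V$ which contains $\sigma(U)$ as a closed subspace and whose tangent space at $\sigma(x)$ is complementary to the orbit.

After a further shrinking, the action map $G\times\Sigma\to V$ is a local biholomorphism. It maps $G\times\sigma(U)$ isomorphically onto $q^{-1}(U)$. It therefore identifies $\cO_V|_{q^{-1}(U)}$ with $\cO_{G\times\Sigma}|_{G\times\sigma(U)}$. Taking invariants gives $\cA|_U\cong\sigma^{-1}\cO_\Sigma$, and Lemma \ref{lem:glue} applies.
\end{proof}

\section{Algebraic dimension zero}\label{sect:zero}

In this section we embed the bimeromorphic model without curves by deforming it, and reach all other models by Lemma \ref{lem:blowup}. For the classification of smooth surfaces we refer to \cite{BHPV}.

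\subsection{Singular K3 surfaces}

The following is the local-to-global argument of Burns and Wahl \cite{BW}.

\begin{lemma}\label{lem:K3}
Let $X_0$ be a compact surface with rational double points whose minimal resolution $S$ is a K3 surface. Then $X_0$ is embeddable.
\end{lemma}

\begin{proof}
The dualising sheaf of $X_0$ is trivial. By Serre duality, $H^2(X_0,T_{X_0})$ is dual to the space of holomorphic $1$-forms on the smooth locus of $X_0$. Such forms extend to $S$, as $X_0$ has quotient singularities. So $H^2(X_0,T_{X_0})=0$.

The singularities are isolated hypersurface singularities $\{F_p=0\}\subset(\CC^3,0)$. The local-to-global spectral sequence now shows that $\Ext^2(\Omega_{X_0},\cO_{X_0})=0$ and that
\[
\Ext^1(\Omega_{X_0},\cO_{X_0})\longrightarrow\bigoplus_p\cO_{\CC^3,0}/(F_p,\partial F_p)
\]
is surjective. The first statement implies that the Kuranishi space of $X_0$ is smooth; see \cite{Pal}. By the second, there is a deformation of $X_0$ over a disc whose Kodaira--Spencer class maps to $1$ in each summand. Near $p$, its total space is defined by an equation of the form $F_p+tu$, where $t$ is the coordinate on the disc and $u$ is a unit. Hence the total space is smooth in a neighbourhood of $X_0$.
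\end{proof}

\subsection{Other models}

\begin{proposition}\label{prop:zero}
Every normal compact surface $X$ in class $\cC$ with $a(X)=0$ is embeddable.
\end{proposition}

\begin{proof}
Let $\rho\colon\tilde X\to X$ be a resolution. The minimal model $S$ of $\tilde X$ is a torus or a K3 surface, and contains only finitely many irreducible curves. If $S$ is a torus, it contains none, and we put $X_0=S$. If $S$ is a K3 surface, these curves are $(-2)$-curves with negative definite intersection matrix, and we let $X_0$ be the surface obtained by contracting them all. In either case $X_0$ contains no curves, and it is embeddable, by Lemma \ref{lem:K3} in the K3 case.

The map $\tilde X\to X_0$ contracts all fibres of $\rho$. Since $X$ is normal, it induces a bimeromorphic morphism $\mu\colon X\to X_0$, which is an isomorphism outside finitely many points of $X_0$. By Lemma \ref{lem:blowup}, it suffices to show that near each such point $p$, the map $\mu$ is the blow-up of an ideal vanishing only at $p$.

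For each component of the curve $\mu^{-1}(p)$, choose a small disc which meets it transversally at a general point. Over a small neighbourhood of $p$, these discs form a $\mu$-ample Cartier divisor $T$. The local class group of $(X_0,p)$ is finite, so $k\mu_*T=\operatorname{div}(f)$ for some $k>0$ and some holomorphic function $f$. Then
\[
\operatorname{div}(\mu^*f)=kT+F,
\]
where $F$ is an effective Cartier divisor supported on $\mu^{-1}(p)$ and $-F$ is $\mu$-ample. For a suitable $m>0$, the map $\mu$ is therefore the blow-up of the ideal $\mu_*\cO_X(-mF)$.
\end{proof}

\section{Elliptic surfaces in moduli spaces of Higgs bundles}\label{sect:Higgs}

Throughout this section, $\pi\colon Y\to C$ is a morphism from an integral projective surface to a smooth projective curve, whose general fibre is a smooth connected curve of genus one. We fix a fibre $E$ along which $\pi$ is smooth.

We will use Atiyah's classification \cite{Ati} in the following form. On a smooth curve of genus one over an algebraically closed field of characteristic zero, indecomposable bundles are semistable, and those of a given rank and degree form one orbit under tensoring with $\Pic^0$. A semistable bundle of degree zero is an iterated extension of line bundles of degree zero.

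\subsection{A family of simple bundles}

Choose a very ample line bundle $H$ on $Y$ such that $H^0(Y,H^3)\to H^0(E,H^3)$ is surjective. Put $d=\deg H|_E\geqslant3$ and
\[
R=H^0(Y,H^3)^{\oplus4}.
\]
If the components of $f=(f_0,\dots,f_3)\in R$ have no common zero, the sequence
\[
0\longrightarrow H^{-4}\xrightarrow{\ f\ }(H^{-1})^{\oplus4}\longrightarrow V_f\longrightarrow0
\]
defines a bundle $V_f$ of rank three on $Y$ with trivial determinant. We call $f$ \emph{admissible} if, in addition, $V_f|_E$ is semistable.

\begin{lemma}\label{lem:codim}
The elements of $R$ which are not admissible lie in a closed cone of codimension at least two.
\end{lemma}

\begin{proof}
These elements form a constructible cone. Vanishing at a given point of $Y$ imposes four linear conditions, so the $f$ with a common zero have codimension at least two. For the other condition, we may work in the quotient $R_E=H^0(E,H^3)^{\oplus4}$ of $R$, which has dimension $12d$. Quadruples with linearly dependent components have codimension $3d-3$ in $R_E$, and we discard them.

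For the remaining quadruples without a common zero, consider
\[
0\longrightarrow H^{-3}|_E\xrightarrow{\ f\ }\cO_E^{\oplus4}\longrightarrow Q\longrightarrow0 .
\]
Here $Q=(V_f\otimes H)|_E$ has slope $d$. Linear independence means $H^0(Q^\vee)=0$. Hence $H^1(Q)=0$ and $h^0(Q)=3d$. The quadruple $f$ is determined by four sections generating $Q$, together with an identification of the kernel with $H^{-3}|_E$. For fixed $Q$, these data depend on $12d+1$ parameters, and $\Aut(Q)$ acts freely on them without changing $f$.

Suppose that $Q$ is not semistable and has $k$ indecomposable summands. Write $Q=Q'\oplus Q''$, where $Q''\neq0$ is the sum of the summands of slope greater than $d$. By Riemann--Roch,
\[
\dim\Hom(Q',Q'')\geqslant 3(\deg Q''-d\rk Q'')\geqslant3 ,
\]
so $\dim\Aut(Q)\geqslant k+3$. Bundles with $k$ indecomposable summands and fixed determinant form countably many families of dimension $k-1$. Thus the corresponding quadruples form a set of dimension at most
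\[
(k-1)+(12d+1)-(k+3)=12d-3. \qedhere
\]
\end{proof}

Let $\PP^n$ be the space of lines in $R$. By Lemma \ref{lem:codim}, a general intersection $\Gamma\subset\PP^n$ of $n-1$ quadrics is a smooth connected curve consisting of admissible points. We obtain a vector bundle $\cV$ on $\Gamma\times Y$ with presentation
\begin{equation}\label{eq:V}
0\longrightarrow\cO_\Gamma(-1)\boxtimes H^{-4}\longrightarrow\cO_\Gamma\boxtimes(H^{-1})^{\oplus4}\longrightarrow\cV\longrightarrow0 .
\end{equation}
Its restriction to $\{\gamma\}\times E$ is semistable of degree zero for \emph{every} $\gamma\in\Gamma$. We now regard $\cV$ as a family of bundles $\cV_y$ on $\Gamma$.

\begin{proposition}\label{prop:KS}
For every point $y\in Y$, singular or not, the bundle $\cV_y$ is simple and the Kodaira--Spencer map $T_yY\to H^1(\Gamma,\cEnd\,\cV_y)$ is injective.
\end{proposition}

\begin{proof}
Trivialise $H$ near $y$. Then \eqref{eq:V} restricts to
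\[
0\longrightarrow\cO_\Gamma(-1)\xrightarrow{\ \ell\ }\cO_\Gamma^{\oplus4}\longrightarrow\cV_y\longrightarrow0,
\]
where $\ell_i\in R^\vee=H^0(\cO_\Gamma(1))$ is the linear form $f\mapsto f_i(y)$. These four forms are linearly independent and have no common zero on $\Gamma$.

We first show that the map $\CC^4\to H^0(\cV_y)$ is an isomorphism. By the long exact sequence and Serre duality, this amounts to the surjectivity of
\[
(\ell_0,\dots,\ell_3)\colon H^0(\omega_\Gamma)^{\oplus4}\longrightarrow H^0(\omega_\Gamma(1)).
\]
The curve $\Gamma$ is projectively normal and $\omega_\Gamma\cong\cO_\Gamma(n-3)$. So the cokernel is the part of degree $n-2$ of the homogeneous coordinate ring of $\Gamma$ modulo $\ell_0,\dots,\ell_3$. This ring is a quotient of a polynomial ring in $n-3$ variables by quadrics without a common non-trivial zero. Their span contains a regular sequence of length $n-3$, so the ring vanishes in degrees greater than $n-3$, as required.

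An endomorphism of $\cV_y$ now lifts to a matrix $g$ acting on $\cO_\Gamma^{\oplus4}$. It preserves $\cO_\Gamma(-1)$ and acts there by a scalar $\lambda$. Thus $(g-\lambda)\ell=0$, and the independence of the $\ell_i$ gives $g=\lambda$. Hence $\cV_y$ is simple.

Finally, let $\tau\in T_yY$. The induced deformation of $\cV_y$ over $\CC[\varepsilon]/(\varepsilon^2)$ is the cokernel of $\ell+\varepsilon\ell'$, where $\ell_i'(f)=\tau(f_i)$. Suppose that it is trivial. Since $H^0(\cV_y)=\CC^4$, its four generating sections then differ from the constant ones by a matrix $1+\varepsilon g$. Comparing the kernels of the two presentations, we find that each $\ell_i'$ lies in the span of $\ell_0,\dots,\ell_3$. As $\ell_0'$ depends only on $f_0$, it is a multiple of $\ell_0$. So $\tau$ annihilates all sections of $H^3$ vanishing at $y$. Since $H^3$ is very ample, $\tau=0$.
\end{proof}

\subsection{A Lax equation}

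Let $K=\CC(C)$, let $Y_K$ be the generic fibre of $\pi$, and fix a non-zero vector field $v$ on $Y_K$. We write $\cV$ also for its restriction to $\Gamma_K\times_KY_K$, and $p\colon\Gamma_K\times_KY_K\to\Gamma_K$ for the projection. Put
\[
\cB=p_*\cEnd\,\cV,\qquad\cZ=\text{the centre of }\cB .
\]
Both sheaves are coherent and torsion free, hence locally free on $\Gamma_K$.

For an open set $U\subset\Gamma_K$, a \emph{$v$-connection over $U$} is an $\cO_U$-linear operator $\nabla$ on $\cV|_{p^{-1}(U)}$ such that $\nabla(as)=v(a)s+a\nabla s$ for local functions $a$ and local sections $s$. We call it \emph{central} if it commutes with all local sections of $\cB$. Two central $v$-connections differ by a section of $\cZ$, and adding a section of $\cZ$ to a central $v$-connection gives another one.

\begin{lemma}\label{lem:Szego}
Central $v$-connections exist Zariski locally on $\Gamma_K$.
\end{lemma}

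\begin{proof}
Semistability is an open condition and $\Gamma$ is proper. The choice of $\Gamma$ therefore implies that the restriction of $\cV$ to every geometric fibre of $p$ is semistable of degree zero.

Fix a closed point of $\Gamma_K$, and write $\bar Y=Y_K\otimes_K\bar K$. A general line bundle $P$ of degree zero on $\bar Y$ has the property that $\cV'=\cV\otimes P$ has no cohomology on any of the finitely many geometric fibres over this point. By semicontinuity, the point has an open neighbourhood $U\subset\Gamma_K$ such that $Rp_*\cV'=0$ on $\bar U=U\otimes_K\bar K$.

Let $q_1,q_2\colon\bar U\times\bar Y\times\bar Y\to\bar U\times\bar Y$ be the projections and let $\Delta$ be the relative diagonal. By flat base change, $Rq_{1*}q_2^*\cV'=0$. Hence the composition
\begin{equation}\label{eq:Szego}
q_{1*}\bigl(q_2^*\cV'(\Delta)\bigr)\longrightarrow q_{1*}\bigl(q_2^*\cV'(\Delta)|_{2\Delta}\bigr)\longrightarrow q_{1*}\bigl(q_2^*\cV'(\Delta)|_{\Delta}\bigr)
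\end{equation}
is an isomorphism. After choosing an origin on $\bar Y$, the divisor $\Delta$ is the preimage of the origin under the difference map. So $\cO(\Delta)|_{2\Delta}$ is trivial, and the second arrow in \eqref{eq:Szego} is identified with the projection from the bundle of relative $1$-jets of $\cV'$ onto $\cV'$.

Thus \eqref{eq:Szego} splits the jet sequence and defines a connection on $\cV'$ along the fibres of $p$. The construction is functorial, so this connection commutes with all local sections of $\cB$. The line bundle $P^{-1}$ has degree zero and hence admits a connection. Taking the tensor product and contracting with $v$ gives a central $v$-connection over $\bar U$. It is defined over a finite Galois extension of $K$, and the average of its conjugates is a central $v$-connection over $U$.
\end{proof}

The central $v$-connections thus form a torsor under $\cZ$. The next step expresses this torsor in terms of a single meromorphic endomorphism.

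\begin{proposition}\label{prop:Lax}
There exist a reduced effective divisor $Z$ on $\Gamma$, an effective divisor $D$ on $\Gamma$ disjoint from $Z$, a function $w\in\CC(\Gamma)$ with simple poles at the points of $Z$, and a section $\theta\in H^0(\Gamma_K,\cZ(D))$, with the following properties.
\begin{enumerate}
\item There are central $v$-connections $\nabla_0$ over $\Gamma_K\setminus Z$ and $\nabla_1$ over a neighbourhood of $Z$ such that $\nabla_0-\nabla_1=w\theta$.
\item $H^1(\Gamma,\cEnd\,\cV_y(D))=0$ for all $y\in Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $Z$ so large that $H^1(\Gamma_K,\cZ(Z))=0$. Then the class of the torsor in $H^1(\Gamma_K,\cZ)$ comes from $H^0(\cZ(Z)|_Z)$. This means that there are central $v$-connections $\nabla_0$ over $\Gamma_K\setminus Z$ and $\nabla_1$ near $Z$ whose difference $b$ has at most simple poles along $Z$. Choose any $w$ as in the statement, so that $b/w$ is regular along $Z$.

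Now choose $D$ disjoint from $Z$ and of such large degree that (2) holds and $H^1(\Gamma_K,\cZ(D-Z))=0$. There is then a section $\theta$ of $\cZ(D)$ which agrees with $b/w$ on $Z$. The section $b-w\theta$ of $\cZ$ is regular near $Z$. Adding it to $\nabla_1$, and shrinking the domain of $\nabla_1$, gives (1).
\end{proof}

\subsection{The ambient manifold}

Let $\Spl$ be the moduli space of simple vector bundles on $\Gamma$. It is a possibly non-Hausdorff complex manifold with tangent space $H^1(\Gamma,\cEnd\,V)$ at $V$, and it carries universal families locally; see \cite{NS, KO}.

\begin{theorem}\label{thm:field}
There exist a closed embedding $Y\subset M$ into a complex manifold, a holomorphic map $\hat\pi\colon M\to C$ extending $\pi$, and a non-empty Zariski open set $C'\subset C$ with the following properties. The map $\pi$ is smooth over $C'$, the vector field $v$ is regular and nowhere zero on $\pi^{-1}(C')$, and $v$ extends to a holomorphic vector field $\hat v$ on a neighbourhood of $\pi^{-1}(C')$ in $M$ with $d\hat\pi(\hat v)=0$.
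\end{theorem}

\begin{proof}
Spread out the data of Proposition \ref{prop:Lax} over a non-empty Zariski open set $C'\subset C$, over which $\pi$ is smooth and $v$ is regular and nowhere zero. For a sufficiently large effective divisor $G$ supported on $C\setminus C'$, the endomorphism $\theta$ extends to a section
\[
\theta\in H^0\bigl(\Gamma\times Y,\ \cEnd\,\cV\otimes(\cO_\Gamma(D)\boxtimes\pi^*\cO_C(G))\bigr).
\]

Let $N$ be the space of triples $(V,c,\phi)$, where $V\in\Spl$ satisfies $H^1(\cEnd\,V(D))=0$, where $c\in C$, and where
\[
\phi\in H^0(\Gamma,\cEnd\,V(D))\otimes\cO_C(G)|_c .
\]
Since scalars act trivially on $\cEnd\,V$, cohomology and base change make $N$ the total space of a vector bundle over an open subset of $\Spl\times C$. In particular, $N$ is a possibly non-Hausdorff complex manifold. The holomorphic map
\[
\iota\colon Y\longrightarrow N,\qquad y\longmapsto(\cV_y,\pi(y),\theta_y)
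\]
is unramified by Proposition \ref{prop:KS}.

Over $C'$ the line bundle $\cO_C(G)$ is canonically trivial, and we define a vector field on this part of $N$ as follows. Given $(V,c,\phi)$ and $s\in\CC$, let $V^s$ be the bundle obtained by gluing the restrictions of $V$ to $\Gamma\setminus Z$ and to small discs around $Z$ by the automorphism
\[
\exp(sw\phi)
\]
over the punctured discs. As $\phi$ commutes with this automorphism, it induces a section $\phi^s$ of $\cEnd\,V^s(D)$. Applied to a local universal family, this construction is holomorphic in $s$ and $(V,c,\phi)$. For small $s$ the triple $(V^s,c,\phi^s)$ lies in $N$. Its derivative at $s=0$ is a holomorphic vector field $\xi$, tangent to the fibres of $N\to C$.

Let $y\in\pi^{-1}(C')$, and let $y(s)$ be the integral curve of $v$ with $y(0)=y$. Parallel transport for $\nabla_0$ identifies $\cV_{y(s)}$ with $\cV_y$ over $\Gamma\setminus Z$, and parallel transport for $\nabla_1$ does so near $Z$. Both connections are central, so both identifications carry $\theta_{y(s)}$ to $\theta_y$. Since $\nabla_0-\nabla_1=w\theta$, the two identifications differ by $\exp(\pm sw\theta_y)$, where the sign depends only on the convention for gluing. Therefore
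\[
\iota(y(s))=\bigl(\cV_y^{\pm s},\pi(y),\theta_y^{\pm s}\bigr),
\]
and hence $d\iota(v)=\pm\xi$.

Apply Lemma \ref{lem:glue} to the thickening $\iota^{-1}\cO_N$ to obtain $Y\subset M$. After shrinking $M$, the projection $N\to C$ induces $\hat\pi$. The field $\pm\xi$ defines a derivation of $\iota^{-1}\cO_N$ over $\pi^{-1}(C')$ which lifts $v$. It is represented by a vector field $\hat v$ on a neighbourhood of $\pi^{-1}(C')$ in $M$, as desired.
\end{proof}

\begin{remark}
The vector field is extended only away from finitely many fibres, but the embedding is defined along all of $Y$. This is what allows arbitrary singularities: they lie in finitely many fibres, and the poles of $\theta$ along these fibres are absorbed by the twist $\cO_C(G)$.
\end{remark}

\section{Algebraic dimension one}\label{sect:one}

Let $X$ be a normal compact surface in class $\cC$ with $a(X)=1$, and let $\rho\colon\tilde X\to X$ be a resolution. Then $\tilde X$ is K\"ahler. Its algebraic reduction is an elliptic fibration over a smooth projective curve $C$, and every irreducible curve on $\tilde X$ lies in a fibre; see \cite{BHPV}. As $X$ is normal, the fibration descends to a morphism $\pi\colon X\to C$.

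\subsection{Regluing to a projective surface}

Fix a point $c_0\in C$ and a disc $B$ around it over which $\pi$ is smooth. We write
\[
B^*=B\setminus\{c_0\},\qquad X^\circ=X\setminus\pi^{-1}(c_0),\qquad X_B=\pi^{-1}(B),\qquad X_{B^*}=\pi^{-1}(B^*).
\]
Let $v_0$ be a nowhere vanishing vertical vector field on $X_B$. For $h\in\cO(B^*)$, the time-one flow of $hv_0$ is an automorphism $\tau_h$ of $X_{B^*}$, which is a translation on each fibre. Identifying $x\in X_{B^*}\subset X^\circ$ with $\tau_h(x)\in X_B$ gives a normal compact surface $X^h\to C$.

The following is a variant of Kodaira's construction \cite{Kod} which takes the singularities into account.

\begin{lemma}\label{lem:reglue}
There is an $h\in\cO(B^*)$ for which $X^h$ is projective.
\end{lemma}

\begin{proof}
We first find a class $\alpha\in H^2(X,\ZZ)$ which has positive degree on every irreducible component of every fibre. Let $\omega$ be a K\"ahler class on $\tilde X$, and let $F_1,\dots,F_k$ be the exceptional curves of $\rho$. Their intersection matrix is negative definite with non-negative entries off the diagonal. Since $\omega\cdot F_i>0$, there are real numbers $a_i\geqslant0$ such that $\omega+\sum a_iF_i$ is orthogonal to all $F_i$. This class has positive degree on all other irreducible curves.

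Components of fibres have only finitely many homology classes. So we can perturb the above class, inside the rationally defined orthogonal complement of the $F_i$, to a rational class which is still positive on all non-exceptional components of fibres. Put $F=\bigcup F_i$. The exact sequence
\[
H^2(X,\QQ)\cong H^2(\tilde X,F;\QQ)\longrightarrow H^2(\tilde X,\QQ)\longrightarrow H^2(F,\QQ)
\]
shows that the perturbed class comes from $X$. A suitable positive multiple gives $\alpha$.

The curves $C\setminus\{c_0\}$ and $B$ are Stein, and the fibres of $\pi$ have dimension one. Hence $H^2(X^\circ,\cO)=H^2(X_B,\cO)=0$. By the exponential sequence, there are line bundles $L^\circ$ on $X^\circ$ and $L_B$ on $X_B$ whose first Chern classes are the restrictions of $\alpha$. On $X_{B^*}$ we can then write
\[
L^\circ\otimes L_B^{-1}=\exp(\eta),\qquad\eta\in H^1(X_{B^*},\cO)=H^0(B^*,R^1\pi_*\cO_X).
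\]

On each fibre over $B$, the map $\tau\mapsto\tau^*L_B\otimes L_B^{-1}$ is an isogeny from the group of translations to $\Pic^0$, because $L_B$ has positive degree. Its differential sends $v_0$ to a nowhere vanishing section $\eta_0$ of $R^1\pi_*\cO_X$ over $B$. Put $h=\eta/\eta_0$. Then $\tau_h^*L_B$ and $L^\circ$ are isomorphic on every fibre over $B^*$. They therefore differ by the pull-back of a line bundle on $B^*$, which is trivial.

It follows that $L^\circ$ and $L_B$ glue to a line bundle on $X^h$. It is ample on every fibre, so $X^h$ is projective over $C$, and hence projective.
\end{proof}

\subsection{Regluing the ambient manifold}

\begin{proposition}\label{prop:one}
Every normal compact surface $X$ in class $\cC$ with $a(X)=1$ is embeddable.
\end{proposition}

\begin{proof}
Choose $h$ as in Lemma \ref{lem:reglue} and put $Y=X^h$. Apply Theorem \ref{thm:field} to $Y\to C$. Shrinking $B$ does not change $Y$, so we may assume that $B^*\subset C'$. Use the same notation for open subsets of $Y$ as for $X$. Then $X$ is recovered by gluing $Y^\circ$ and $Y_B$ along the time-one flow $\tau$ of a vector field $gv$ on $Y_{B^*}$, for some $g\in\cO(B^*)$.

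The vector field $(g\circ\hat\pi)\hat v$ is holomorphic near $Y_{B^*}$ in $M$ and restricts to $gv$. The latter is complete, since it is tangent to compact fibres. Hence the time-one flow of $(g\circ\hat\pi)\hat v$ is a biholomorphism between two neighbourhoods of $Y_{B^*}$ in $M$, and it extends $\tau$.

Let $\cA=\cO_M|_Y$. We have just lifted $\tau$ to an isomorphism $\tau^{-1}(\cA|_{Y_{B^*}})\cong\cA|_{Y_{B^*}}$ which is compatible with the maps to $\cO_Y$. Gluing $\cA|_{Y^\circ}$ and $\cA|_{Y_B}$ along it gives a thickening of $X$. The assertion follows from Lemma \ref{lem:glue}.
\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{thm:main}
Every normal compact complex surface in class $\cC$ admits a closed embedding into a complex manifold.
\end{theorem}

\begin{proof}
The algebraic dimension is $0$, $1$ or $2$. These cases are Propositions \ref{prop:zero}, \ref{prop:one} and \ref{prop:two}, respectively.
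\end{proof}

\begin{corollary}\label{cor:three}
All normal compact K\"ahler spaces of dimension $m$ are embeddable if and only if $m\leqslant2$.
\end{corollary}

\begin{proof}
Normal curves are smooth, and the case of surfaces is Theorem \ref{thm:main}. For $m\geqslant3$ we recall the known counterexample from the introduction.

Let $T$ be a very general torus of dimension $m$. By \cite{Voi, Ver}, its proper analytic subsets are finite and all reflexive sheaves on it are locally free. Let $s$ be a non-zero section of a vector bundle $V$ on $T$. The sheaf $V/\cO_Ts$ is locally free outside a finite set and has depth at least $m-1\geqslant2$. It is therefore reflexive, hence locally free, and so $s$ has no zeros.

Now let $f\colon T\to M$ be a holomorphic map to a manifold with $f(-x)=f(x)$. Applying $df$ to a constant vector field gives a section of $f^*T_M$ which vanishes at the origin, and therefore everywhere. So $f$ is constant, and the normal compact K\"ahler space $T/\{\pm1\}$ is not embeddable.
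\end{proof}

\end{document}
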